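\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gb}{\bar G}
\newcommand{\Nb}{\bar N}
\newcommand{\Ub}{\bar U}
\newcommand{\pb}{\bar\varphi}

\begin{document}

\parskip=8pt plus 2pt minus 2pt

\title[Prescribed Realization Multiplicity]
{Construction of Galois Groups with Prescribed Realization Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The realization multiplicity of a finite group $G$ is the least number of
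$G$-extensions which a field can have if it has any. We determine the range of
this invariant: every positive integer $n$ is the realization multiplicity of
a solvable group, and also of a perfect group. We further construct a group $G$
for which the possible numbers of $G$-extensions of a field are precisely the
multiples of $n$ and the infinite cardinals.
\end{abstract}


\maketitle

Let $G$ be a finite group and $F$ a field. A \emph{$G$-extension} of $F$ is a
Galois extension of $F$, inside a fixed separable closure, whose Galois group
is isomorphic to $G$. We consider two invariants:
\begin{itemize}
    \item $\nu(G,F)$, the cardinality of the set of $G$-extensions of $F$, and
    \item $\nu(G):=\min\{\nu(G,F)\ \vert\ F \text{ a field},\ \nu(G,F)\ge 1\}$,
    the \emph{realization multiplicity} of $G$.
\end{itemize}
An inequality $\nu(G)\ge n$ is a statement about all absolute Galois groups. It
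says that over any field whatever, one $G$-extension forces the existence of
$n-1$ others.

Realization multiplicities were studied by Jensen \cite{J1,J2} and by Jensen
and Prestel \cite{JP1,JP2}, who treated abelian groups and a number of
individual nonabelian groups. For instance, if $p$ is an odd prime and
$M_{p^3}$ is the nonabelian group of order $p^3$ and exponent $p^2$, then
$\nu(M_{p^3})=p$ and $\nu(M_{p^3}\times\Z/p\Z)=p^2-1$. (See the account in
\cite{BS}.) The work closest to ours is that of Berg and Schultz \cite{BS}.
Using the Galois module structure of $p$th-power classes, they proved the lower
bound $p^k$ for the groups $\F_p[\Z/p^r\Z]^k\rtimes\Z/p^r\Z$ with $p$ odd, so
that $\nu$ is unbounded on $p$-groups. Further lower bounds appear in
\cite{Sc}.

These results raise the problem of deciding which integers are realization
multiplicities, a problem which to our knowledge has remained open. The
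following theorem solves it. We write $C_m$ for the cyclic group of order $m$,
and $S\wr C_m=S^m\rtimes C_m$ for the regular wreath product.

\begin{theorem}\label{th:main}
    Let $n$ be a positive integer.
    \begin{enumerate}
        \item[$(a)$] There is a finite solvable group $G$, of derived length
        at most $5$, with $\nu(G)=n$.
        \item[$(b)$] Let $k\ge 1$ satisfy $2^k\ge n$, and let
        $5=q_1<q_2<\dots<q_k$ be primes. Then the perfect group
        \begin{equation*}
            G=\SL_2(\F_{q_1})\times\dots\times\SL_2(\F_{q_k})\times A_5^{\,n-1}
        \end{equation*}
        has $\nu(G)=n$.
        \item[$(c)$] Suppose that $n\ge 2$, let $q\ge 5$ be a prime with
        $q\equiv 1 \bmod n$, and let
        \begin{equation*}
            G=\SL_n(\F_q)\wr C_{4n}.
        \end{equation*}
        For a cardinal number $\kappa$, there exists a field $F$ with
        $\nu(G,F)=\kappa$ if and only if $\kappa$ is infinite or divisible by
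        $n$.
    \end{enumerate}
\end{theorem}

Since $k$ in part $(b)$ may be as large as we please, we obtain the following
classification.

\begin{corollary}
    The realization multiplicities of finite groups are exactly the positive
    integers, and each is attained by infinitely many nonisomorphic groups.
\end{corollary}

The minima in Theorem~\ref{th:main} are attained in every characteristic, and
also by algebraic extensions of $\Q$; see Proposition~\ref{pr:fields}. For
$n\ge 2$ our groups are not nilpotent, and we do not determine the range of
$\nu$ on $p$-groups.

As an illustration, take $G=\SL_2(\F_5)\times\SL_2(\F_7)\times A_5\times A_5$,
and let $F$ be a field with a $G$-extension. If $F$ has a separable quadratic
extension, then we may twist each of the two $\SL_2$-factors by it, and we find
four $G$-extensions. If $F$ has none, then each of the three $A_5$-extensions
contained in the given $G$-extension embeds in an $\SL_2(\F_5)$-extension, and
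we find three $G$-extensions. There are fields of the second kind with no
others, and so $\nu(G)=3$.

\section{Notation and Strategy}

Homomorphisms and cochains on profinite groups are continuous. We write
$\Gamma_F$ for the absolute Galois group of a field $F$. For a profinite group
$\Gamma$ and a finite group $G$, let $\mathcal{N}(G,\Gamma)$ be the set of open
normal subgroups $U$ of $\Gamma$ with $\Gamma/U\cong G$, and let
$\nu(G,\Gamma)$ be its cardinality. Thus $\nu(G,F)=\nu(G,\Gamma_F)$.

The Frattini subgroup of a finite or profinite group $H$ is denoted by
$\Phi(H)$. We use its standard properties without comment. An epimorphism
$H\to P$ carries $\Phi(H)$ into $\Phi(P)$, and a closed subgroup of $H$ which
maps onto $H/\Phi(H)$ is all of $H$. If $H$ is finite, then $\Phi(H)$ is
nilpotent, it contains every central element of $[H,H]$, and it contains
$\Phi(N)$ for each normal subgroup $N$ of $H$.

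Given epimorphisms $\rho:G\to\Gb$ and $\pb:\Gamma\to\Gb$, a \emph{lift} of
$\pb$ is a homomorphism $\varphi:\Gamma\to G$ with $\rho\varphi=\pb$.

To prove that $\nu(G)=n$ we must do two things:
\begin{enumerate}
    \item produce $n$ different $G$-extensions from a single one, over an
    arbitrary field; and
    \item construct one field which has exactly $n$ of them.
\end{enumerate}
For (1) we put $\Gb=G/\Phi(G)$ and twist a given lift by cocycles with values
in $\Phi(G)$. In parts $(a)$ and $(c)$ this group is an induced module, as are
the kernels in \cite{BS}, and the cocycles come from characters of an open
subgroup of $\Gamma_F$. We choose $G$ so that none of these characters can be
absorbed by an automorphism of $G$. The characters themselves are supplied by
the following theorem.

\begin{theorem}\label{th:whaples}
    (Whaples \cite{W}; see also \cite{KL} and \cite[\S16.6]{FJ}) Let $p$ be a
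    prime. Suppose that a field $F$ has a cyclic extension of degree $p$ if $p$
    is odd, or of degree $4$ if $p=2$. Then $\Z_p$ is a quotient of $\Gamma_F$.
\end{theorem}

In part $(b)$ there need not be any characters. In that event the next theorem
shows that several different epimorphisms onto $\Gb$ must lift.

\begin{theorem}\label{th:merkurjev}
    (Merkurjev \cite{M}) If $F$ is a field with $H^1(\Gamma_F,\Z/2\Z)=0$, then
    $H^2(\Gamma_F,\Z/2\Z)=0$.
\end{theorem}

\noindent Indeed, in characteristic not $2$ Merkurjev proved that the second
group is generated by cup products of elements of the first. In characteristic
$2$ the second group always vanishes \cite[II.2.2]{Se}.

For (2) we use fields with a prescribed absolute Galois group, taken to be as
small as possible. Every profinite group $H$ has a \emph{universal Frattini
cover}, that is, an epimorphism $\Gamma\to H$ with $\Gamma$ projective and with
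kernel contained in $\Phi(\Gamma)$ \cite[\S22.6]{FJ}. Such groups $\Gamma$ are
absolute Galois groups:

\begin{theorem}\label{th:ld}
    (Lubotzky--van den Dries \cite{LD}; see \cite[\S\S23.1, 23.2]{FJ}) Let
    $\Gamma$ be a projective profinite group. In every characteristic there is
    a pseudo algebraically closed field $F$ with $\Gamma_F\cong\Gamma$. If
    $\Gamma$ is finitely generated, then there is also such a field which is
    algebraic over $\Q$.
\end{theorem}

Whaples' theorem, the norm residue theorem in degree $2$, and Frattini covers
have also been combined by Doud, Leep, and Nielsen \cite{DLN}, in their study
of the degrees of the finite extensions of a field.

\section{Lemmas}

\subsection{Counting the kernels of lifts}\

The first lemma is the usual description of the solutions of an embedding
problem with abelian kernel, stated so as to count fields.

\begin{lemma}\label{le:lifts}
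    Let $\rho:G\to\Gb$ be an epimorphism of finite groups whose kernel $A$ is
    abelian and contained in $\Phi(G)$. Suppose that every automorphism of $G$
    which induces the identity on $\Gb$ is conjugation by an element of $A$.
    Let $\pb:\Gamma\to\Gb$ be an epimorphism which has a lift. Then all lifts
    of $\pb$ are surjective, and the set of their kernels is in bijection with
    $H^1(\Gamma,A)$.
\end{lemma}

\begin{proof}
    Lifts are surjective because $A\subset\Phi(G)$. Fix one lift $\varphi$. The
    lifts are then the maps $\gamma\mapsto c(\gamma)\varphi(\gamma)$, where $c$
    is a $1$-cocycle with values in $A$, and two lifts are conjugate under $A$
    if and only if their cocycles are cohomologous. Two lifts have the same
    kernel if and only if they differ by an automorphism of $G$. Since $\pb$ is
    surjective, such an automorphism induces the identity on $\Gb$, and by
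    hypothesis it is conjugation by an element of $A$.
\end{proof}

\subsection{Central covers of $\pi$-perfect groups}\

Let $\pi$ be a set of primes. We call a finite group $\Delta$
\emph{$\pi$-perfect} if no prime in $\pi$ divides the order of $\Delta^{ab}$.
We write $M_\pi(\Delta)$ for the $\pi$-primary part of the Schur multiplier
$H_2(\Delta,\Z)$.

If $\Delta$ is $\pi$-perfect and $B$ is a finite abelian $\pi$-group with
trivial action, then the universal coefficient theorem gives a natural
isomorphism
\begin{equation}\label{eq:uct}
    H^2(\Delta,B)\cong\Hom(M_\pi(\Delta),B).
\end{equation}
The \emph{$\pi$-cover} of $\Delta$ is the central extension
\begin{equation*}
    1\longrightarrow Z\longrightarrow S\longrightarrow\Delta\longrightarrow 1,
    \qquad Z=M_\pi(\Delta),
\end{equation*}
corresponding to the identity map of $M_\pi(\Delta)$. We recall its properties,
which go back to Schur.

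\begin{lemma}\label{le:cover}
    Let $\Delta$ be $\pi$-perfect, with $\pi$-cover $S$ and kernel $Z$.
    \begin{enumerate}
        \item The group $S$ is $\pi$-perfect, and $Z\subset\Phi(S)$.
        \item Every automorphism of $\Delta$ is induced by exactly one
        automorphism of $S$.
        \item The $\pi$-cover of a finite direct product of $\pi$-perfect
        groups is the direct product of their $\pi$-covers.
    \end{enumerate}
\end{lemma}

\begin{proof}
    In the exact sequence $H_2(\Delta,\Z)\to Z\to S^{ab}\to\Delta^{ab}\to 0$
    the first map is surjective by the definition of $S$. Hence
    $S^{ab}\cong\Delta^{ab}$ and $Z\subset[S,S]$, which gives (1).

    The existence in (2) follows from the naturality of \eqref{eq:uct}. If an
    automorphism $\beta$ of $S$ induces the identity on $\Delta$, then
    $s\mapsto\beta(s)s^{-1}$ is a homomorphism $S\to Z$, and it is trivial by
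    (1). This gives the uniqueness.

    Finally, (3) follows from the K\"unneth formula, because the cross term
    $\Delta_1^{ab}\otimes\Delta_2^{ab}$ in $H_2(\Delta_1\times\Delta_2,\Z)$ has
    no $\pi$-primary part.
\end{proof}

\subsection{Wreath products as quotients of a profinite group}\label{ss:wr}\

Throughout this subsection $m\ge 2$ is an integer, $\pi$ is the set of its
prime divisors, and $\Delta$ is a $\pi$-perfect group with $\pi$-cover $S$ and
kernel $Z$. Let $\sigma$ generate $C_m$, and set
\begin{gather*}
    G=S\wr C_m,\qquad N=S^m,\qquad A=Z^m,\\
    \Gb=G/A=\Delta\wr C_m,\qquad \Nb=N/A=\Delta^m.
\end{gather*}
We assume that
\begin{equation}\label{eq:phi}
    \Phi(\Gb)=1.
\end{equation}
By Lemma~\ref{le:cover}, $N$ is the $\pi$-cover of $\Nb$. Moreover $\Nb$ is
characteristic in $\Gb$, being the smallest normal subgroup whose quotient is
an abelian $\pi$-group.

\begin{lemma}\label{le:aut}
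    With this notation:
    \begin{enumerate}
        \item $\Phi(G)=A$;
        \item every automorphism of $\Gb$ is induced by an automorphism of $G$;
        \item every automorphism of $G$ which induces the identity on $\Gb$ is
        conjugation by an element of $A$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    We have $A\subset\Phi(N)\subset\Phi(G)$ by Lemma~\ref{le:cover}, and
    \eqref{eq:phi} gives the opposite inclusion. This proves (1).

    The group $N$ centralizes $A$, and $C_m$ permutes the $m$ coordinates of
    $A$ regularly. Hence each element of $A$ fixed by $C_m$ is a norm
    $\prod_{i=0}^{m-1}\sigma^ia\sigma^{-i}$, and each element of $A$ with norm
    $1$ has the form $b\sigma b^{-1}\sigma^{-1}$ with $b\in A$.

    Let $\alpha$ be an automorphism of $\Gb$, and let $\beta$ be the
    automorphism of $N$ which induces $\alpha$ on $\Nb$. Choose $g\in G$ above
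    $\alpha(\sigma)$. The image of $g$ generates $G/N$. Therefore the element
    $g^m$ of $A$, which commutes with $g$, is fixed by $C_m$. For $a\in A$, the
    power $(ag)^m$ is the product of $g^m$ with the norm of $a$. Replacing $g$
    with a suitable $ag$, we may thus assume that $g^m=1$. The two
    automorphisms
    \begin{equation*}
        x\mapsto\beta(\sigma x\sigma^{-1})\quad\text{and}\quad
        x\mapsto g\beta(x)g^{-1}
    \end{equation*}
    of $N$ induce the same automorphism of $\Nb$, so they coincide by
    Lemma~\ref{le:cover}. It follows that $x\sigma^i\mapsto\beta(x)g^i$ is an
    endomorphism of $G$ inducing $\alpha$. It is surjective by (1), and this
    proves (2).

    Now let $\theta$ be an automorphism of $G$ inducing the identity on $\Gb$.
    By Lemma~\ref{le:cover} it is the identity on $N$. Write
    $\theta(\sigma)=a\sigma$ with $a\in A$. Since $\theta(\sigma)^m=1$, the
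    norm of $a$ is $1$, and so $\theta(\sigma)=b\sigma b^{-1}$ for some
    $b\in A$. As $b$ centralizes $N$, we see that $\theta$ is conjugation by
    $b$.
\end{proof}

Let $\Gamma$ be a profinite group and let $\Ub\in\mathcal{N}(\Gb,\Gamma)$.
Choose an epimorphism $\pb:\Gamma\to\Gb$ with kernel $\Ub$, and put
\begin{equation*}
    \Gamma(\Ub):=\pb^{-1}(\Nb).
\end{equation*}
We call $\Ub$ \emph{liftable} if $\pb$ has a lift to $G$. Neither definition
depends on the choice of $\pb$: the first because $\Nb$ is characteristic, and
the second by Lemma~\ref{le:aut}(2).

\begin{lemma}\label{le:count}
    For every profinite group $\Gamma$,
    \begin{equation*}
        \nu(G,\Gamma)=\sum_{\Ub}\big\vert\Hom(\Gamma(\Ub),Z)\big\vert,
    \end{equation*}
    where the sum ranges over the liftable $\Ub\in\mathcal{N}(\Gb,\Gamma)$.
\end{lemma}

\begin{proof}
    To $U\in\mathcal{N}(G,\Gamma)$ we attach the subgroup $\Ub$ defined by
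    $\Ub/U=\Phi(\Gamma/U)$. By Lemma~\ref{le:aut}(1) this is a liftable member
    of $\mathcal{N}(\Gb,\Gamma)$.

    Fix a liftable $\Ub$ and an epimorphism $\pb$ with kernel $\Ub$. We claim
    that the subgroups $U$ to which $\Ub$ is attached are exactly the kernels
    of the lifts of $\pb$. The kernel of a lift has this property, because the
    lift is surjective and $A=\Phi(G)$. Conversely, let $\Ub$ be attached to
    $U$, and let $\psi:\Gamma\to G$ be an epimorphism with kernel $U$. The
    composite of $\psi$ with $G\to\Gb$ has kernel $\Ub$, so it equals
    $\alpha\pb$ for an automorphism $\alpha$ of $\Gb$. Following $\psi$ with an
    automorphism of $G$ which induces $\alpha^{-1}$, we obtain a lift of $\pb$
    with kernel $U$.

    By Lemmas~\ref{le:lifts} and \ref{le:aut}, these kernels are in bijection
    with $H^1(\Gamma,A)$. The $\Gamma$-module $A$ is induced from the trivial
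    $\Gamma(\Ub)$-module $Z$. Shapiro's lemma therefore gives
    $H^1(\Gamma,A)\cong\Hom(\Gamma(\Ub),Z)$.
\end{proof}

The next lemma is the point at which we use the fact that $\Gamma$ is an
absolute Galois group.

\begin{lemma}\label{le:lower}
    Suppose that $4$ divides $m$, and let $\Gamma=\Gamma_F$ for a field $F$.
    Then for each $\Ub\in\mathcal{N}(\Gb,\Gamma)$, the group
    $\Hom(\Gamma(\Ub),Z)$ has a subgroup isomorphic to $Z$. Consequently
    $\nu(G,F)$ is infinite or divisible by $\vert Z\vert$.
\end{lemma}

\begin{proof}
    Since $\Gamma/\Gamma(\Ub)\cong C_m$, Theorem~\ref{th:whaples} provides an
    epimorphism $\Gamma\to\Z_p$ for each $p\in\pi$. The image of the open
    subgroup $\Gamma(\Ub)$ is open in $\Z_p$, and is thus isomorphic to $\Z_p$.
    Hence $\Hom(\Gamma(\Ub),Z)$ contains a copy of $\Hom(\Z_p,Z)$, which is the
    $p$-primary part of $Z$. As $Z$ is a $\pi$-group, the first assertion
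    follows. The second then follows from Lemma~\ref{le:count}.
\end{proof}

\subsection{Finite quotients of Frattini covers}\

We shall need to know that a Frattini cover has no unexpected quotients or
characters.

\begin{lemma}\label{le:frattini}
    Let $\Gamma\to H$ be the universal Frattini cover of a profinite group $H$.
    \begin{enumerate}
        \item Every epimorphism from $\Gamma$ onto a finite group with trivial
        Frattini subgroup factors through $H$.
        \item Let $\pi$ be the set of prime divisors of $m$. Suppose that
        $H=D\rtimes C_m$, where $D$ has no nontrivial finite abelian
        $\pi$-group as a quotient, and let $\Gamma_0$ be the preimage of $D$ in
        $\Gamma$. Then $\vert\Hom(\Gamma_0,Z)\vert\le\vert Z\vert$ for every
        finite abelian $\pi$-group $Z$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    An epimorphism as in (1) kills $\Phi(\Gamma)$, and hence kills the kernel
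    of $\Gamma\to H$.

    For (2), let $P$ be a finite solvable $\pi$-group which is a quotient of
    $\Gamma$. By (1), $P/\Phi(P)$ is a quotient of $H$. The image of $D$ in
    $P/\Phi(P)$ is a solvable $\pi$-group with trivial abelianization, so it is
    trivial. Thus $P/\Phi(P)$ is cyclic, and therefore $P$ is cyclic.

    Now take any finite set of homomorphisms $\Gamma_0\to Z$, and let $U$ be
    the intersection of all $\Gamma$-conjugates of their kernels. Then
    $\Gamma_0/U$ is a finite abelian $\pi$-group, so $\Gamma/U$ is a finite
    solvable $\pi$-group. By the preceding paragraph $\Gamma/U$ is cyclic. Our
    homomorphisms all factor through the cyclic group $\Gamma_0/U$, and so
    there are at most $\vert Z\vert$ of them.
\end{proof}

\section{Proof of the Theorem}

We begin by constructing the solvable group of part $(a)$ and a field over
which it has exactly $n$ realizations. We then treat the groups of parts $(b)$
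and $(c)$.

\subsection{Constructing the solvable group}\label{ss:solv}\

For $n=1$ the trivial group serves in part $(a)$, so let $n\ge 2$. Put $m=4n$,
let $\pi$ be the set of prime divisors of $m$, and fix a prime $r>m$.

Let $p$ be a prime divisor of $n$, and choose a prime divisor $s$ of
$(p^r-1)/(p-1)$. If we had $p\equiv 1\bmod s$, then this quotient would be
congruent to $r$ modulo $s$. Then $s=r$ would divide $p-1$, which is impossible
since $r>p$. Hence $p$ has order $r$ modulo $s$. In particular $s>r$, and
neither $r$ nor $s$ belongs to $\pi$.

Regard $W=\F_{p^r}$ as a vector space over $\F_p$, and let $\zeta\in\F_{p^r}$
be a primitive $s$th root of unity. Let $Q_p\subset\GL(W)$ be generated by
multiplication by $\zeta$ and by the Frobenius automorphism. Then $Q_p$ is
nonabelian of order $sr$, and $Q_p^{ab}\cong C_r$. We need two facts about $W$.
\begin{itemize}
    \item Since $\F_p(\zeta)=\F_{p^r}$, the module $W$ is irreducible, and the
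    endomorphisms of $W$ commuting with $\zeta$ are the multiplications by
    elements of $\F_{p^r}$. Those which also commute with the Frobenius
    automorphism lie in $\F_p$. Thus $\End_{Q_p}(W)=\F_p$.
    \item The eigenvalues of $\zeta$ on $W$ are the $\zeta^{p^i}$. Because $p$
    has odd order modulo the odd prime $s$, no power of $p$ is congruent to
    $-1$ modulo $s$. Thus $\zeta$ does not have the eigenvalue $1$ on
    $W\otimes W$, nor on $W^*\otimes W^*$, where $W^*$ is the dual module.
\end{itemize}
Set $V_p=W\oplus W^*$ and $\Delta_p=V_p\rtimes Q_p$. Then
$\Delta_p^{ab}\cong C_r$, so $\Delta_p$ is $\pi$-perfect. The only prime in
$\pi$ which divides the order of $\Delta_p$ is $p$, and $p$ does not divide the
order of $Q_p$. The Hochschild--Serre spectral sequence therefore identifies
$M_\pi(\Delta_p)$ with the $Q_p$-coinvariants, or equivalently the
$Q_p$-invariants, of
\begin{equation*}
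    H_2(V_p,\Z)\cong\Lambda^2V_p\cong
    \Lambda^2W\oplus(W\otimes W^*)\oplus\Lambda^2W^*.
\end{equation*}
By the two facts above, the outer summands contribute nothing and the middle
summand contributes $\F_p$. Hence $\vert M_\pi(\Delta_p)\vert=p$.

Now write $n=\prod_p p^{k_p}$ and put
\begin{equation*}
    \Delta=\prod_{p\mid n}\Delta_p^{\,k_p}=V\rtimes Q,\qquad
    V=\prod_{p\mid n}V_p^{\,k_p},\qquad Q=\prod_{p\mid n}Q_p^{\,k_p}.
\end{equation*}
This group is $\pi$-perfect. By Lemma~\ref{le:cover}(3), its $\pi$-cover $S$
has a kernel $Z$ of order $n$. We define
\begin{equation*}
    G=S\wr C_m.
\end{equation*}
The groups $Q$, $\Delta$, $S$, and $G$ are solvable, of derived lengths at most
$2$, $3$, $4$, and $5$, respectively.

We must verify \eqref{eq:phi} for $\Gb=V^m\rtimes R$, where $R=Q\wr C_m$. The
group $V$ is a faithful $Q$-module and is a direct sum of nontrivial simple
modules. If $X$ is one of these, then the $m$ coordinates of $X^m$ are pairwise
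nonisomorphic simple $Q^m$-modules, and $C_m$ permutes them transitively. Hence
$X^m$ is a simple $R$-module. We may therefore write
$V^m=X_1\oplus\dots\oplus X_t$ with each $X_i$ simple. The subgroups
$(\bigoplus_{j\ne i}X_j)\rtimes R$ are maximal in $\Gb$, and their intersection
is $R$. So $\Phi(\Gb)$ is a normal subgroup of $\Gb$ contained in $R$, and as
such it centralizes $V^m$. Since $R$ acts faithfully on $V^m$, we conclude that
$\Phi(\Gb)=1$.

\subsection{Constructing a field with $n$ realizations}\

We keep the notation of \ref{ss:solv}. By Lemma~\ref{le:lower}, a field which
has a $G$-extension has at least $n$ of them.

Let $\Gamma\to\Gb$ be the universal Frattini cover. By Theorem~\ref{th:ld}
there is a field $F$ with $\Gamma_F\cong\Gamma$. By \eqref{eq:phi} and
Lemma~\ref{le:frattini}(1), the kernel $\Ub$ of this cover is the only member
of $\mathcal{N}(\Gb,\Gamma)$. It is liftable because $\Gamma$ is projective.
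Applying Lemma~\ref{le:count}, and then Lemma~\ref{le:frattini}(2) with
$D=\Delta^m$, we find that
\begin{equation*}
    1\le\nu(G,F)=\big\vert\Hom(\Gamma(\Ub),Z)\big\vert\le n.
\end{equation*}
Therefore $\nu(G)=\nu(G,F)=n$, and part $(a)$ is proved.

\subsection{Determining $\nu(G)$ for the perfect group via $H^2$}\

Let $G$ be the group of part $(b)$. Its center $A\cong(\Z/2\Z)^k$ lies in
$\Phi(G)$, since $G$ is perfect. The quotient
\begin{equation*}
    \Gb=G/A=\PSL_2(\F_{q_1})\times\dots\times\PSL_2(\F_{q_k})\times A_5^{\,n-1}
\end{equation*}
is a product of nonabelian simple groups. Hence $\Phi(\Gb)=1$ and $\Phi(G)=A$.

Because $\PSL_2(\F_5)\cong A_5$, the group $\Gb$ has exactly $n$ normal
subgroups isomorphic to $A_5$. Let $X_0$ be the factor $\PSL_2(\F_{q_1})$. It
is the only one of the $n$ whose preimage in $G$ has nonabelian Sylow
$2$-subgroups, for each of the others has preimage $A_5\times A$.

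An automorphism of $\Gb$ which preserves $X_0$ preserves each factor
$\PSL_2(\F_{q_i})$, as well as the factor $A_5^{\,n-1}$. Since
$\SL_2(\F_{q_i})$ is the $\{2\}$-cover of $\PSL_2(\F_{q_i})$ \cite{St},
Lemma~\ref{le:cover}(2) shows that such an automorphism is induced by an
automorphism of $G$. Furthermore, an automorphism of $G$ which induces the
identity on $\Gb$ is trivial, because $\Hom(G,A)=0$. Thus Lemma~\ref{le:lifts}
applies to $G\to\Gb$.

Let $\Gamma$ be a profinite group. By a \emph{marked quotient} of $\Gamma$ we
mean a pair $(\Ub,X)$, where $\Ub\in\mathcal{N}(\Gb,\Gamma)$ and $X$ is a
normal subgroup of $\Gamma/\Ub$ isomorphic to $A_5$. Each $\Ub$ belongs to
exactly $n$ marked quotients. For each marked quotient, fix an epimorphism
$\pb_{\Ub,X}:\Gamma\to\Gb$ with kernel $\Ub$ which carries $X$ to $X_0$.

Every $U\in\mathcal{N}(G,\Gamma)$ determines a marked quotient: we take
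$\Ub/U=\Phi(\Gamma/U)$, and we let $X$ be the normal subgroup isomorphic to
$A_5$ whose preimage in $\Gamma/U$ has nonabelian Sylow $2$-subgroups. If
$\psi:\Gamma\to G$ is an epimorphism with kernel $U$, then its composite with
$G\to\Gb$ equals $\alpha\pb_{\Ub,X}$, where $\alpha$ is an automorphism of
$\Gb$ preserving $X_0$. As $\alpha$ is induced by an automorphism of $G$, the
subgroup $U$ is the kernel of a lift of $\pb_{\Ub,X}$. Conversely, the kernel
of any lift of $\pb_{\Ub,X}$ lies in $\mathcal{N}(G,\Gamma)$ and determines
$(\Ub,X)$. Lemma~\ref{le:lifts} now yields
\begin{equation}\label{eq:perfect}
    \nu(G,\Gamma)=e(\Gamma)\cdot\big\vert\Hom(\Gamma,\Z/2\Z)\big\vert^k,
\end{equation}
where $e(\Gamma)$ is the number of marked quotients for which $\pb_{\Ub,X}$ has
a lift.

Suppose that a field $F$ has a $G$-extension, so that $e(\Gamma_F)\ge 1$. If
$\Hom(\Gamma_F,\Z/2\Z)\ne 0$, then \eqref{eq:perfect} gives
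$\nu(G,F)\ge 2^k\ge n$. If $\Hom(\Gamma_F,\Z/2\Z)=0$, then
Theorem~\ref{th:merkurjev} gives $H^2(\Gamma_F,A)=0$. In this case every
epimorphism $\Gamma_F\to\Gb$ has a lift, and so $\nu(G,F)=e(\Gamma_F)\ge n$.

Finally let $\Gamma$ be the universal Frattini cover of $\Gb$, and let $F$ be a
field with $\Gamma_F\cong\Gamma$. By Lemma~\ref{le:frattini}(1), the set
$\mathcal{N}(\Gb,\Gamma)$ has a single member, and $\Hom(\Gamma,\Z/2\Z)=0$
because $\Gb$ is perfect. Since $\Gamma$ is projective, $e(\Gamma)=n$. Hence
$\nu(G,F)=n$ by \eqref{eq:perfect}, and part $(b)$ is proved.

\subsection{Determining all values of $\nu(G,F)$ via products}\

Let $n$, $q$, and $G$ be as in part $(c)$. Put $m=4n$, let $\pi$ be the set of
prime divisors of $m$, and let $\Delta=\PSL_n(\F_q)$. Since $q\ge 5$ is prime,
$\Delta$ is a nonabelian simple group whose universal central extension is
$S=\SL_n(\F_q)$ \cite{St}. The kernel $Z$ has order $\gcd(n,q-1)=n$, so $S$ is
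the $\pi$-cover of $\Delta$. A nilpotent normal subgroup of $\Gb=\Delta\wr C_m$
meets $\Delta^m$ trivially, hence centralizes $\Delta^m$, and hence is trivial.
Thus \eqref{eq:phi} holds, and we are in the situation of \ref{ss:wr}. By
Lemma~\ref{le:lower}, $\nu(G,F)$ is infinite or divisible by $n$ for every
field $F$.

Conversely, let $\kappa$ be infinite or divisible by $n$. If $\kappa=0$, we take
$F$ algebraically closed. Otherwise we choose a nonempty set $I$ with
$n\cdot\vert I\vert=\kappa$, and we form the profinite group
\begin{equation*}
    H=D\rtimes C_m,\qquad D=\prod_{i\in I}\Delta^m,
\end{equation*}
where $C_m$ acts on each factor $\Delta^m$ as it does in $\Gb$. For $i\in I$,
let $D_i$ be the product of the factors other than the $i$th. Then
$H/D_i\cong\Gb$.

We claim that the $D_i$ are the only members of $\mathcal{N}(\Gb,H)$. Let $U$
be any member. The image of $D$ in $H/U\cong\Gb$ is a perfect normal subgroup
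with abelian quotient, so it equals $[\Gb,\Gb]=\Delta^m$. Now a closed normal
subgroup of a product of nonabelian finite simple groups is the product of some
of the factors. Hence $U\cap D$ is obtained from $D$ by omitting exactly $m$
copies of $\Delta$. These copies are permuted by $C_m$, and so $U\cap D=D_i$
for some $i$. Comparing indices, we find that $U=D_i$.

Let $\Gamma\to H$ be the universal Frattini cover, let $\Gamma_0$ be the
preimage of $D$, and let $F$ be a field with $\Gamma_F\cong\Gamma$. By
Lemma~\ref{le:frattini}(1), $\mathcal{N}(\Gb,\Gamma)$ consists of the preimages
$\Ub_i$ of the subgroups $D_i$. Each $\Ub_i$ is liftable because $\Gamma$ is
projective, and $\Gamma(\Ub_i)=\Gamma_0$. Lemmas~\ref{le:lower} and
\ref{le:frattini}(2) together show that $\vert\Hom(\Gamma_0,Z)\vert=n$. By
Lemma~\ref{le:count},
\begin{equation*}
    \nu(G,F)=n\cdot\vert I\vert=\kappa.
\end{equation*}
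This proves part $(c)$ and completes the proof of Theorem~\ref{th:main}. \qed

\begin{remark*}
Jensen and Prestel \cite{JP2} also consider the least nonzero value
$\nu_{\mathcal{C}}(G)$ of $\nu(G,F)$ as $F$ ranges over a given class
$\mathcal{C}$ of fields. Our lower bounds hold for all fields, while our upper
bounds require only a field whose absolute Galois group is the universal
Frattini cover of a certain finite group. Such a cover is finitely generated,
and so Theorem~\ref{th:ld} yields the following proposition.
\end{remark*}

\begin{proposition}\label{pr:fields}
Let $G$ be any of the groups attached to $n$ in Theorem~\ref{th:main}. Let
$\mathcal{C}$ be a class of fields which contains either all pseudo
algebraically closed fields of some fixed characteristic, or all pseudo
algebraically closed algebraic extensions of $\Q$. Then
$\nu_{\mathcal{C}}(G)=n$. In particular, every positive integer remains a
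realization multiplicity when the base fields are restricted to any one
characteristic, or to the algebraic extensions of $\Q$.
\end{proposition}

\end{document}
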